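\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\title[Quantization of extremal eigenvalues]{An isoperimetric inequality
modulo $4\pi$ and the quantization of extremal Laplace eigenvalues on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 53C42, 58E20}
\keywords{Extremal metrics, two-tori, harmonic maps, isoperimetric
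inequality, Fermi curve}
\begin{document}

\begin{abstract}
We prove that a minimal disc in a unit sphere, with boundary of length $L$,
satisfies
\[
 L^2\ge a(4\pi-a),
\]
where $a$ is its area reduced modulo $4\pi$. The inequality is sharp for
arbitrarily large areas and extends to harmonic maps. It bounds the distance
from an extremal value of $\lambda_k\Area$ to $8\pi\Z$ on every closed surface,
with constants independent of $k$, of the multiplicity and of the conformal
class. On two-tori we bound this distance by the product of the lengths of two
generators, and also by a conformal quantity with the best constant. The latter
bounds come from Floquet theory: the Fermi sea of a harmonic torus has the same
area as the Fermi disc of the averaged potential, and no greater perimeter. The
Kao--Lai--Osting conjecture for $k\ge3$ is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

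For a closed connected Riemannian surface $(\Sigma,g)$, let
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the spectrum of the Laplacian,
and put
\[
 \bar\lambda_k(g)=\lambda_k(g)\Area(\Sigma,g),\qquad
 \Lambda_k(\Sigma)=\sup_g\bar\lambda_k(g).
\]
We call $g$ \emph{extremal} for $\lambda_k$ if there are
$\lambda_k$-eigenfunctions whose squares sum to one. They are then the
coordinates of a harmonic map $\Phi:\Sigma\to S^n$ with $|d\Phi|_g^2=\lambda_k$.
By a theorem of El Soufi and Ilias~\cite{EI}, every critical point of
$\bar\lambda_k$ in a conformal class is extremal. This includes all smooth
maximizers.

The determination of $\Lambda_k(S^2)$ by Karpukhin, Nadirashvili, Penskoi and
Polterovich~\cite{KNPP}, and of $\Lambda_k(\mathbb{RP}^2)$ by
Karpukhin~\cite{Kar}, uses a quantization theorem of Calabi~\cite{Cal} and
Barbosa~\cite{Bar}: the area of a harmonic two-sphere in $S^n$ is a multiple of
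$4\pi$. Thus every extremal value on $S^2$ lies in $8\pi\Z$.

Exact quantization fails on the torus. Nadirashvili~\cite{Nad} showed that
$\Lambda_1(T^2)=8\pi^2/\sqrt3$, and Kao, Lai and Osting~\cite{KLO} conjectured
that
\begin{equation}\label{eq:KLO}
 \Lambda_k(T^2)=\frac{8\pi^2}{\sqrt3}+8\pi(k-1).
\end{equation}
Pigazzini~\cite{Pig} has proved the case $k=2$. In the conformal class of
modulus $a+ib$, Kang~\cite{Kang} has obtained
$\bar\lambda_k\le8\pi k+2\pi^2\lceil k/2\rceil/b$. These values consist of a
multiple of $8\pi$ and a remainder due to the handle. We prove inequalities that
control such remainders for all extremal metrics.

For a harmonic map $\Phi$ from a surface to $S^n$, set
\[
 h_\Phi=\tfrac12|d\Phi|_g^2\,g .
\]
This possibly degenerate metric depends only on $\Phi$ and the conformal class
of $g$. Its area is the energy $E(\Phi)$. If $\Phi$ is a branched minimal
immersion, it is the induced metric.

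\begin{theorem}[Isoperimetric inequality modulo $4\pi$]\label{thm:disc}
Let $\Phi$ be a harmonic map from the disc to $S^n$, of class $C^1$ up to the
boundary. Let $L$ be the $h_\Phi$-length of the boundary, and let
$a\in[0,4\pi)$ be congruent to $E(\Phi)$ modulo $4\pi$. Then
\[
 L^2\ge a(4\pi-a).
\]
Every positive number outside $4\pi\Z$ is the area of a branched minimal disc
for which equality holds.
\end{theorem}

For minimal discs of area below $4\pi$ this is Bol's inequality~\cite{Bol} for
metrics of curvature at most one. For larger areas it does not follow from the
curvature bound: a round sphere of radius $5/4$ with a small disc removed
violates it. Letting $L\to0$ recovers the Calabi--Barbosa theorem.

\begin{theorem}[Quantization on tori]\label{thm:torus}
Let $T$ be a flat two-torus of area $|T|$, and let $\Phi:T\to S^n$ be harmonic.
If two closed curves of $h_\Phi$-lengths $\ell_1,\ell_2$ generate $H_1(T,\Z)$,
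then
\begin{equation}\label{eq:systolic}
 \dist\bigl(E(\Phi),4\pi\Z\bigr)\le\frac\pi2\,\ell_1\ell_2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:L1}
 \dist\bigl(E(\Phi),4\pi\Z\bigr)\le\frac1{2|T|}\Bigl(\int_T|d\Phi|\Bigr)^2 .
\end{equation}
\end{theorem}

Equality holds in \eqref{eq:L1} for every map
$x\mapsto(\cos p\cdot x,\sin p\cdot x)$ of energy at most $2\pi$. Such maps
exist on long tori. On rectangular tori they show that the constant $\pi/2$ in
\eqref{eq:systolic} cannot be lowered below $1$. Geodesic necks of this kind
cause the failure of the energy identity on degenerating tori~\cite{Par}. The
two theorems assume no bound on the energy, on $n$, or on the conformal class.

\begin{corollary}\label{cor:extremal}
Let $g$ be extremal for $\lambda_k$ on a closed surface $\Sigma$, and put
$t=\dist(\bar\lambda_k(g),8\pi\Z)$. If a piecewise smooth graph of $g$-length
$\ell$ cuts $\Sigma$ into a disc, then
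\[
 t(8\pi-t)\le8\lambda_k\ell^2 .
\]
If $\Sigma=T$ is a torus, $g=\rho^2|dz|^2$, and $\ell_1,\ell_2$ are the
$g$-lengths of two generators, then
\[
 t\le\lambda_k\min\Bigl\{\frac\pi2\,\ell_1\ell_2,\
 \frac1{|T|}\Bigl(\int_T\rho\Bigr)^2\Bigr\}.
\]
\end{corollary}

\subsection*{The role of Floquet theory}
Write $T=\C/\Gamma$, and let
\[
 \Gamma^*=\{\xi\in\R^2:\xi\cdot\Gamma\subset2\pi\Z\},\qquad
 \widehat T=\R^2/\Gamma^* .
\]
A function on the plane has \emph{character} $\xi\in\widehat T$ if
$f(x+\gamma)=e^{i\xi\cdot\gamma}f(x)$ for $\gamma\in\Gamma$. Put $V=|d\Phi|^2$,
and let $N(\xi)$ be the number of negative eigenvalues of
$-\partial_x^2-\partial_y^2-V$ on such functions. If $V$ is constant, $N$ is the
multiplicity with which the disc of radius $\sqrt V$ covers $\widehat T$. In
general we regard the integral of $N$ and its total variation $\Var N$ as the
area and the perimeter of the Fermi sea.

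\begin{theorem}[The Fermi sea]\label{thm:fermi}
For every harmonic map $\Phi:T\to S^n$,
\[
 \int_{\widehat T}N\,d\xi=\frac{\pi}{|T|}\int_TV,\qquad
 \Var N\le\frac{2\pi}{|T|}\int_T\sqrt V .
\]
In particular $(\Var N)^2\le4\pi\int_{\widehat T}N$, with equality if and only
if $V$ is constant.
\end{theorem}

The last inequality is opposite to the planar isoperimetric inequality.
Theorem~\ref{thm:torus} comes from combining the two mechanisms: up to an even
constant, $N$ is the periodized winding number of one short plane curve.

The closest earlier result known to us is the index formula of Chen, Huang and
Xu~\cite{CHX} for harmonic maps of finite uniton number. There the associated
family has no holonomy, whereas our remainders measure exactly that holonomy.
The Hilbert space splitting of Section~\ref{sec:lift} is Segal's Grassmannian
model~\cite{Seg}, which is also used in~\cite{CHX}, and our twistor lift is an
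infinite-dimensional form of the one in~\cite{Cal,Bar}. Hitchin~\cite{Hit}
introduced the holonomy curve of a harmonic torus in $S^3$ and expressed the
energy through it. Krichever and Nekrasov~\cite{KN} studied the complex Fermi
curves of harmonic tori. For plane domains, Baur~\cite{Baur} has derived an
exact Weyl formula from a boundary monodromy due to Tang and Wang.

\subsection*{What is not proved}
Our results locate extremal values modulo $8\pi$, and they fall short
of~\eqref{eq:KLO}. Let $\overline N$ be the mean of $N$. If $g$ is extremal on
the torus and $\lambda_{k-1}<\lambda_k$, then $k=N(0)$, and
Theorem~\ref{thm:fermi} gives $\bar\lambda_k=4\pi\overline N$. For these metrics
the conjectured bound is therefore equivalent to
\[
 \overline N\le2N(0)+\frac{2\pi}{\sqrt3}-2 .
\]
We have not been able to prove this when $N(0)\ge3$.

\section{Organization and notation}

Section~\ref{sec:family} recalls the associated family.
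Theorem~\ref{thm:disc} is proved in Section~\ref{sec:disc}.
Sections~\ref{sec:floquet} and~\ref{sec:torus} treat the torus and are
independent of Section~\ref{sec:disc}.

We identify $(p_1,p_2)\in\R^2$ with $p_1+ip_2$. A dot denotes the Euclidean
product or its complex bilinear extension, and $\langle\,,\rangle$ a Hilbert
space product. The following symbols keep their meaning throughout.

\begin{center}
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Symbol & Meaning\\\midrule
$\mathcal I$ & The even, continuous, $4\pi$-periodic function equal to
 $a(4\pi-a)$ on $[0,4\pi]$.\\
$\V_0,\V_1$ & The subbundles $\C\Phi$ and $\Phi^\perp$ of the trivial bundle
 $\V$ with fibre $\C^{n+1}$.\\
$\epsilon$ & The involution equal to $1$ on $\V_0$ and to $-1$ on $\V_1$.\\
$\zeta=e^{i\theta}$ & The parameter of the associated family $\nabla^\zeta$.\\
$P_\zeta=D+\zeta B$ & The Cauchy--Riemann operator of $\nabla^\zeta$.\\
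$\xi_a(\theta)$ & The holonomy characters of $\nabla^\zeta$ on a torus.\\
\bottomrule
\end{tabularx}
\end{center}

\section{The associated family}\label{sec:family}

This section is standard~\cite{Uhl,Hit}. Let $\Phi$ be a harmonic map from a
Riemann surface to $S^n$, and set
\[
 \Omega=d\Phi\,\Phi^{\mathsf T}-\Phi\,d\Phi^{\mathsf T},\qquad
 \nabla=d-\Omega,\qquad
 \nabla^\zeta=\nabla+\zeta^{-1}\Omega^{1,0}+\zeta\,\Omega^{0,1}.
\]
The connection $\nabla$ preserves $\V_0$ and $\V_1$, with $\nabla\Phi=0$, and
$\Omega$ exchanges them. Flatness of $d$ says that $\nabla$ has curvature
$-\Omega\wedge\Omega$ and that $d_\nabla\Omega=0$. Harmonicity says that
$d_\nabla{*\Omega}=0$. Hence $\nabla^\zeta$ is flat for every $\zeta\ne0$. It is
real and orthogonal for $|\zeta|=1$, and
\begin{equation}\label{eq:twist}
 \nabla^1=d,\qquad \nabla^{-\zeta}=\epsilon\,\nabla^\zeta\epsilon .
\end{equation}
On a simply connected surface with base point $z_0$, let
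$F_\zeta(z):\V_z\to\V_{z_0}$ be parallel transport, so that
$d(F_\zeta s)=F_\zeta\nabla^\zeta s$.

In a holomorphic coordinate put
\[
 D=\nabla_{\bar z},\qquad
 B=\Phi_{\bar z}\Phi^{\mathsf T}-\Phi\,\Phi_{\bar z}^{\mathsf T}.
\]
Then $\nabla^\zeta_{\bar z}=D+\zeta B$ and $\nabla^\zeta_z=-D^*-\zeta^{-1}B^*$,
so flatness reads
\begin{equation}\label{eq:comm}
 [D,B^*]=0,\qquad [D,D^*]+[B,B^*]=0 .
\end{equation}

\section{Proof of the isoperimetric inequality}\label{sec:disc}

\subsection{Projective spaces and complex structures}

Let $U$ be a piecewise smooth integral two-chain whose boundary is a single
closed curve. When $U$ lies in a K\"ahler manifold, $A(U)$ denotes the integral
of the K\"ahler form and $L(U)$ the length of that curve. We scale
$\mathbb{CP}^m$ so that its lines are unit spheres. The first lemma is the
isoholonomic inequality, which goes back to Montgomery~\cite{Mon}.

\begin{lemma}\label{lem:CP}
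In $\mathbb{CP}^m$ one has $L(U)^2\ge\mathcal I(A(U))$.
\end{lemma}

\begin{proof}
Lift the boundary horizontally to a curve $\chi:[0,1]\to S^{2m+1}$ of constant
speed $L/2$. The curvature of the Hopf connection is, up to sign, half the
K\"ahler form. Thus $\chi(1)=e^{i\phi}\chi(0)$ with $\phi\in[0,2\pi)$ and
$2\phi\equiv\pm A\pmod{4\pi}$. Expand $\chi(t)=\sum_jc_je^{i\omega_jt}$, where
$\omega_j=\phi+2\pi j$. Unit length, horizontality and the speed give,
respectively,
\[
 \sum|c_j|^2=1,\qquad\sum\omega_j|c_j|^2=0,\qquad\sum\omega_j^2|c_j|^2=L^2/4 .
\]
Every $j$ satisfies $(\omega_j-\phi)(\omega_j-\phi+2\pi)\ge0$. Summing with
weights $|c_j|^2$ yields $L^2/4\ge\phi(2\pi-\phi)$.
\end{proof}

For $m\ge2$, let $Z_m=SO(2m)/U(m)$ be a component of the space of orthogonal
complex structures $J$ on $\R^{2m}$. It is K\"ahler for the complex structure
$X\mapsto JX$ and the metric $\frac14\|X\|_2^2$, where $\|\cdot\|_2$ is the
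Hilbert--Schmidt norm.

\begin{lemma}\label{lem:Z}
In $Z_m$ one has $L(U)^2\ge\mathcal I(A(U))$.
\end{lemma}

\begin{proof}
Send $J$ to its line of pure spinors~\cite[Chapter~IV, \S9]{LM}. This embeds
$Z_m$ in the projectivized spinor space, equivariantly and, up to conjugation,
holomorphically. The isotropy representation $\Lambda^2\C^m$ is irreducible, so
the embedding is a homothety. With our normalization $Z_2$ is a unit two-sphere,
and a block-diagonal copy of $Z_2$ in $Z_m$ is mapped bijectively onto a
projective line. The embedding is therefore isometric, and Lemma~\ref{lem:CP}
applies.
\end{proof}

\subsection{A twistor lift for every harmonic map}\label{sec:lift}

\begin{proposition}\label{prop:chain}
Let $\Phi$ be a harmonic map from a simply connected Riemann surface to $S^n$.
Let $U$ be a two-chain in the surface bounded by a single closed curve. If $A$
is its signed area and $L$ the length of the curve, both for $h_\Phi$, then
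$L^2\ge\mathcal I(A)$.
\end{proposition}

\begin{proof}
\emph{The lift.}
Give $S^1$ its probability measure, and consider the real Hilbert space
\[
 H=\{f\in L^2(S^1,\R^{n+1}):f(-\zeta)=\epsilon(z_0)f(\zeta)\}.
\]
By \eqref{eq:twist}, each point $z$ determines an orthogonal decomposition
\[
 H\otimes\C=\bigoplus_{j\in\Z}H_j(z),\qquad
 H_j(z)=\{\zeta\mapsto\zeta^jF_\zeta(z)v:\ v\in\V_{j\bmod2}|_z\}.
\]
The line $H_0$ is spanned by the real unit vector $\Psi=F_\zeta\Phi$. Put
$W=\bigoplus_{j\ge1}H_j$, so that
$H\otimes\C=\overline W\oplus\C\Psi\oplus W$. Since
$d(F_\zeta s)=F_\zeta\nabla^\zeta s$, derivatives of sections of $H_j$ lie in
$H_{j-1}\oplus H_j\oplus H_{j+1}$. Hence the projection of $d$ to $\Psi^\perp$
preserves $W$ and $\overline W$. Also
$\Psi_{\bar z}=\zeta F_\zeta\Phi_{\bar z}\in W$.

Add a unit vector $e$ orthogonal to $H$. Define an orthogonal complex structure
$J(z)$ on $H\oplus\R e$ by
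\[
 J=i\ \text{ on }W,\qquad J=-i\ \text{ on }\overline W,\qquad
 J\Psi=e,\qquad Je=-\Psi .
\]
It is smooth in operator norm. From $\Psi_{\bar z}\in W$ we obtain
\[
 J\Psi_x=-\Psi_y,\qquad |\Psi_x|^2=|\Psi_y|^2=2|\Phi_z|^2,
\]
so $\Psi$ induces the metric $h_\Phi$.

Write $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. Then
$J=K+e\wedge\Psi$, where $K$ is skew, annihilates $\Psi$ and $e$, and is
parallel on $\Psi^\perp$. Differentiating $K\Psi=0$ determines $dK$, and gives
\[
 dJ=\Psi\wedge J\,d\Psi+e\wedge d\Psi .
\]
It follows that
\begin{equation}\label{eq:isometric}
 \tfrac14\|dJ(X)\|_2^2=h_\Phi(X,X),\qquad JJ_x=-J_y .
\end{equation}
Thus $J$ pulls the metric $\frac14\|X\|_2^2$ back to $h_\Phi$, and the form
$\frac14\langle JX,Y\rangle$ back to minus the area form of $h_\Phi$.

\emph{Reduction to finite dimensions.}
By the formula for $dJ$, the difference $J-J(z_0)$ is a smooth map into the
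Hilbert--Schmidt operators. Choose orthogonal projections $p_m$ of rank $2m$
that commute with $J(z_0)$ and increase to the identity. On a compact connected
set containing $U$,
\[
 (1-p_m)Jp_m=(1-p_m)\bigl(J-J(z_0)\bigr)p_m\longrightarrow0
\]
in Hilbert--Schmidt norm, uniformly and together with first derivatives. Put
$S_m=p_mJp_m$ on the range of $p_m$. Then $S_m^2+1\to0$ in the same sense. For
large $m$ the operator $J_m=S_m(-S_m^2)^{-1/2}$ therefore defines a map to
$Z_m$, and
\[
 dJ_m\to dJ,\qquad J_m\,dJ_m\to J\,dJ
\]
uniformly in Hilbert--Schmidt norm. By \eqref{eq:isometric},
$L(J_m(U))\to L$ and $A(J_m(U))\to-A$. Apply Lemma~\ref{lem:Z}, and use that
$\mathcal I$ is even and continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Apply Proposition~\ref{prop:chain} to concentric discs and let their radii tend
to one. For equality, fix $d\ge1$ and a closed cap in $S^2$ of area
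$a'\in(0,4\pi)$. Compose $z\mapsto z^d$ with a M\"obius transformation so that
the cap contains no critical value. Remove from the source the interior of one
of the $d$ lifts of the cap. What remains is a disc of area $4\pi d-a'$ with
$L^2=a'(4\pi-a')$.
\end{proof}

\section{The Floquet count of a harmonic torus}\label{sec:floquet}

From now on $\Phi$ is defined on $T=\C/\Gamma$. Let $L^2_\xi$ and $H^1_\xi$ be
the spaces of sections of $\V$ over $\C$ with character $\xi$. We regard
$P_\zeta=D+\zeta B$ as a Fredholm pencil from $H^1_\xi$ to $L^2_\xi$.

\subsection{The holonomy curves}

For real $\theta$, the holonomies of $\nabla^\zeta$ are commuting unitary
matrices that depend analytically on $\theta$. Apply Rellich's
theorem~\cite[Chapter~II]{Kato} to one generator, and then to the other on the
resulting eigenspaces. This gives an orthonormal $\nabla^\zeta$-parallel frame
$\varphi_0,\dots,\varphi_n$ over $\C$, where $\varphi_a$ has character
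$\xi_a(\theta)\in\R^2$ and everything is analytic in $\theta\in\R$. By
\eqref{eq:twist} we may take
\[
 \xi_a(0)=0,\qquad\text{and then}\qquad \xi_a(\pi)\in\Gamma^* .
\]
The connection is real, so the characters are symmetric under negation. By
analyticity, the branches that are not identically zero occur in pairs
$\pm\xi_a$.

The sections $\psi_a=e^{-i\xi_a\cdot x}\varphi_a$ are periodic. The sections
$e^{i(\xi+\kappa)\cdot x}\psi_a$, with $\kappa\in\Gamma^*$, form an orthogonal
basis of $L^2_\xi$, and
\begin{equation}\label{eq:diag}
 P_\zeta\bigl(e^{i(\xi+\kappa)\cdot x}\psi_a\bigr)
 =\frac i2\bigl(\xi+\kappa-\xi_a(\theta)\bigr)\,e^{i(\xi+\kappa)\cdot x}\psi_a .
\end{equation}
Here the vector in parentheses is read as a complex number. The complex-valued
functions $\xi_a$ and the frame $\psi_a$ extend holomorphically to a
neighbourhood of the real $\theta$-axis, and \eqref{eq:diag} persists there.

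\subsection{The Riesz projection}

Let $\mathcal C=-\mathcal C$ be a positively oriented Jordan contour around $0$
on which $P_\zeta$ is invertible. Put
\[
 G=\frac1{2\pi i}\oint_{\mathcal C}P_\zeta^{-1}\,d\zeta,\qquad
 \Pi=GB,\qquad\Pi'=BG .
\]
We use the following facts about linear pencils~\cite[\S IV.1 and \S XI.9]{GGK}.
The operators $\Pi$ and $\Pi'$ are projections, and both $D$ and $B$ intertwine
them. The maps $B:\ran\Pi\to\ran\Pi'$ and $D:\ker\Pi\to\ker\Pi'$ are
isomorphisms. The rank of $\Pi$ is the number of points inside $\mathcal C$ at
which $P_\zeta$ is not invertible, counted with algebraic multiplicity. This
multiplicity is invariant under holomorphic changes of frame.

Since $\epsilon P_\zeta\epsilon=P_{-\zeta}$, both projections commute with
$\epsilon$. Write $\ran\Pi=\mathcal R_0\oplus\mathcal R_1$, where $\mathcal R_j$
consists of sections of $\V_j$.

\begin{lemma}\label{lem:parity}
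One has $\dim\mathcal R_0=\frac12\rank\Pi$. If $\xi$ has order two in
$\widehat T$, this number is even.
\end{lemma}

\begin{proof}
On $\V_0$ the operator $D$ is $\partial_{\bar z}$, which has index zero. It is
an isomorphism between the kernels of the two projections, and the $\V_0$-part
of $\ran\Pi'$ is $B\mathcal R_1$. Hence $\dim\mathcal R_0=\dim\mathcal R_1$.

If $\xi$ has order two, the bilinear pairing $(s,t)=\int_Ts\cdot t$ is defined
on $L^2_\xi$. The operators $D$, $B$ and $G$ are skew for it. Therefore
\[
 (D\Pi s,t)=(BGDs,t)=(Ds,\Pi t).
\]
So $\ran\Pi$ and $\ker\Pi$ are orthogonal for the skew form $(Ds,t)$. This form
is nondegenerate on sections of $\V_0$, because $\partial_{\bar z}$ is
invertible for a nontrivial character. Its restriction to $\mathcal R_0$ is then
nondegenerate, which forces $\dim\mathcal R_0$ to be even.
\end{proof}

The next argument is modelled on the Stein inertia theorem for matrices.

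\begin{lemma}\label{lem:inertia}
Let $\mathcal C$ be the unit circle. Then $\rank\Pi$ is bounded independently of
$\xi$, and $\rank\Pi=2N(\xi)$ for almost every $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, $\Pi$ is defined for $\xi$ off finitely many analytic arcs.
Consider the form $q(s)=\|Ds\|^2-\|B^*s\|^2$ on $H^1_\xi$. On $\V_0$,
\[
 q(f\Phi)=\frac14\int_T\bigl(|df|^2-V|f|^2\bigr).
\]
The relations \eqref{eq:comm} give
\[
 \|D^*s\|^2=q(s)+\|Bs\|^2,\qquad
 \langle D^*s,B^*t\rangle=\langle Bs,Dt\rangle .
\]
Expanding the square, we find that
\begin{equation}\label{eq:stein}
 Dt+Bs=0\quad\Longrightarrow\quad q(s)-q(t)=\|D^*s+B^*t\|^2\ge0 .
\end{equation}

Near the unit circle write $P_\zeta^{-1}=\sum_jG_j\zeta^j$. The operators
$G_j:L^2_\xi\to H^1_\xi$ tend to zero as $|j|\to\infty$, and
\[
 DG_j+BG_{j-1}=0\quad(j\ne0),\qquad \Pi=G_{-1}B,\qquad 1-\Pi=G_0D .
\]
By \eqref{eq:stein}, the sequence $q(G_jv)$ is nonincreasing for $j\ge0$, and
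also for $j\le-1$. It tends to zero at both ends. Hence
$q(G_0v)\ge0\ge q(G_{-1}v)$. Thus $q\ge0$ on $\ker\Pi$ and $q\le0$ on $\ran\Pi$.

Restrict to $\V_0$. By the min--max principle, $\dim\mathcal R_0$ lies between
the number of negative eigenvalues and the number of nonpositive eigenvalues
with character $\xi$. Both are bounded in $\xi$. They agree for almost every
$\xi$, because a periodic Schr\"odinger operator with bounded potential has no
eigenvalue in $L^2$ of the plane~\cite{Tho}. Lemma~\ref{lem:parity} completes
the proof.
\end{proof}

\subsection{The mean of the count}

\begin{proposition}\label{prop:mean}
The mean of $N$ over $\widehat T$ is
$\overline N=\frac1{4\pi}\int_TV=E(\Phi)/2\pi$.
\end{proposition}

\begin{proof}
Keep $\mathcal C=S^1$. Let $R_\delta$ be componentwise convolution with a smooth
probability density $p_\delta$ supported in $\{|x|\le\delta\}$. On $L^2_\xi$ it
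is a contraction, of trace class uniformly in $\xi$, and it tends strongly to
the identity as $\delta\to0$. By \eqref{eq:diag}, the norm of $P_\zeta^{-1}$ on
$L^2_\xi$ is at most
\[
 2\sum_a\dist\bigl(\xi,\xi_a(\theta)+\Gamma^*\bigr)^{-1},
\]
which is integrable in $(\xi,\theta)$. Since
$|\tr(\Pi R_\delta)|\le\|\Pi\|\rank\Pi$, Lemma~\ref{lem:inertia} and dominated
convergence show that $2\overline N$ is the limit of the means of
$\tr(\Pi R_\delta)$. The same bound lets us exchange the mean with the contour
integral.

On the plane, $P_\zeta=F_\zeta^{-1}\partial_{\bar z}F_\zeta$. Averaging the
inverses over $\xi$ turns the Fourier series in \eqref{eq:diag} into the Fourier
integral of the Cauchy kernel. The resulting kernel is
\[
 \frac{Y_\zeta(z,w)}{\pi(z-w)},\qquad Y_\zeta(z,w)=F_\zeta(z)^{-1}F_\zeta(w).
\]
The mean of $\tr(\Pi R_\delta)$ is therefore
\[
 \int_T\int_\C\tr\Bigl[\Bigl(\frac1{2\pi i}\oint Y_\zeta(z,w)\,d\zeta\Bigr)
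 B(w)\Bigr]\frac{p_\delta(w-z)}{\pi(z-w)}\,dA(w)\,dA(z).
\]
The columns of $Y_\zeta$ are parallel in $z$, so
\[
 \partial_zY_\zeta=(\zeta^{-1}-1)B^*Y_\zeta,\qquad
 \partial_{\bar z}Y_\zeta=(1-\zeta)BY_\zeta,\qquad Y_\zeta(w,w)=1 .
\]
Consequently the inner contour integral equals $(z-w)B^*(w)+O(|z-w|^2)$. Letting
$\delta\to0$ gives $2\overline N=\pi^{-1}\int_T\tr B^*B$. Finally,
$\tr B^*B=2|\Phi_z|^2=V/2$.
\end{proof}

\section{Proof of the theorems on tori}\label{sec:torus}

\subsection{The speed of the holonomy}

\begin{lemma}\label{lem:speed}
For every real $\theta$,
\begin{equation}\label{eq:speed}
 \sum_a|\xi_a'(\theta)|\le\frac2{|T|}\int_T\sqrt V .
\end{equation}
If a closed curve of $h_\Phi$-length $\ell$ represents $\gamma\in\Gamma$, then
\begin{equation}\label{eq:flux}
 \int_0^\pi\sum_a|\xi_a'(\theta)\cdot\gamma|\,d\theta\le2\pi\ell .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi_a=u_a\Phi+s_a$ with $s_a\in\V_1$. Since $\varphi_a$ is parallel,
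\[
 \partial_{\bar z}u_a=\zeta\,\Phi_{\bar z}\cdot s_a,\qquad
 \partial_zu_a=\zeta^{-1}\Phi_z\cdot s_a,\qquad
 Ds_a=-\zeta u_a\Phi_{\bar z}.
\]
Together with $D\Phi_z=0$, these give $4\partial_z\partial_{\bar z}u_a=-Vu_a$.
Hence the periodic vector field
$j_a=\operatorname{Im}(\bar u_a\operatorname{grad}u_a)$ is divergence-free. For
a unit vector $\nu\in\C$ we have
$\partial_\nu u_a=(\partial_{\bar\zeta\nu}\Phi)\cdot\varphi_a$. The frame is
orthonormal, so
\begin{equation}\label{eq:frame}
 \sum_a|u_a|^2=1,\qquad
 \sum_a|\partial_\nu u_a|^2=|\partial_{\bar\zeta\nu}\Phi|^2,\qquad
 \sum_a|du_a|^2=V .
\end{equation}

By \eqref{eq:diag}, $P_\zeta$ is normal on periodic sections and
$P_\zeta\psi_a=-\frac i2\xi_a\psi_a$. Differentiate in $\theta$ and pair with
$\psi_a$. This gives
\[
 -\frac i2\,\xi_a'\,|T|=\int_Ti\zeta\,(B\varphi_a)\cdot\bar\varphi_a
 =i\int_T\bigl(u_a\partial_{\bar z}\bar u_a-\bar u_a\partial_{\bar z}u_a\bigr)
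 =\int_Tj_a .
\]
So $\xi_a'$ is twice the mean of $j_a$, rotated through a right angle. By
\eqref{eq:frame} and Cauchy--Schwarz, $\sum_a|j_a|\le\sqrt V$, which proves
\eqref{eq:speed}.

A periodic divergence-free field has the same flux through a closed curve as its
mean. Hence, along the given curve with unit normal $\nu$,
\[
 \sum_a|\xi_a'\cdot\gamma|\le2\int\sum_a|j_a\cdot\nu|\,ds
 \le2\int|\partial_{\bar\zeta\nu}\Phi|\,ds .
\]
The average of $|\partial_{\bar\zeta\nu}\Phi|^2$ over $\theta\in[0,\pi]$ is
$V/2$. Integrating in $\theta$ and using Cauchy--Schwarz proves \eqref{eq:flux}.
\end{proof}

\subsection{Unfolding the boundary of the Fermi sea}

Choose one branch from each nonzero pair $\pm\xi_a$. The corresponding arcs
$\xi_a([0,\pi])$ join lattice points. Translate them by lattice vectors and
concatenate them into a path $c^+$ from $0$ to some $\eta\in\Gamma^*$. Following
$c^+$ by $\eta-c^+$ gives a closed plane curve $c$. It runs once through a
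lattice translate of each nonzero branch. Let $w$ be its winding number and
$\mathcal A(c)=\int_{\R^2}w$ its signed area.

\begin{proposition}\label{prop:unfold}
There is an even integer $N_0$ such that, for almost every $\xi$,
\[
 N(\xi)=N_0+\sum_{\kappa\in\Gamma^*}w(\xi+\kappa).
\]
\end{proposition}

\begin{proof}
The curve may pass through points of order two, so we first perturb it. For
small $t\ge0$ replace $[0,\pi]$ by the path
\[
 \theta_t(s)=s+it\sin s,\qquad0\le s\le\pi ,
\]
which has the same endpoints. Let $c_t$ and $w_t$ be the resulting curve and
winding number. Let $\mathcal C_t$ be the union of the arc $e^{i\theta_t}$ and
its negative, and put $M_t(\xi)=\frac12\rank\Pi$ for this contour. By
\eqref{eq:diag}, $M_t$ is defined and locally constant off the projection of
$c_t$ to $\widehat T$.

\emph{The jumps.}
Discard from this projection the origin and the finitely many critical values of
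the branches on the path. Near any remaining point, \eqref{eq:diag} identifies
the singular points of the pencil close to $\mathcal C_t$, with multiplicity.
They are the pairs $\pm e^{i\theta}$, where $\theta$ is close to the path and is
a simple root of one of the equations $\xi_a(\theta)=\xi+\kappa$. Such a pair
enters $\mathcal C_t$ when $\theta$ crosses the path from right to left. As
$\xi_a$ is holomorphic, this happens when $\xi+\kappa$ crosses the corresponding
arc from right to left. Thus $M_t$ has the same jumps as the periodized winding
number, and
\begin{equation}\label{eq:Mt}
 M_t(\xi)=N_t+\sum_\kappa w_t(\xi+\kappa)
\end{equation}
for an integer $N_t$. At $t=0$, Lemma~\ref{lem:inertia} gives the asserted
formula.

\emph{The parity.}
Choose a point $\omega$ of order two in $\widehat T$ that differs from $\eta/2$.
No branch is identically congruent to $\omega$, so $c_t$ avoids
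$\omega+\Gamma^*$ for all small $t>0$. The half-turn $\xi\mapsto\eta-\xi$
preserves $w_t$ and acts on $\omega+\Gamma^*$ without fixed points. The sum in
\eqref{eq:Mt} is therefore even at $\xi=\omega$. So is $M_t(\omega)$, by
Lemma~\ref{lem:parity}. Hence $N_t$ is even. Now fix $\xi$ off the projection of
$c$. For small $t$, both $M_t(\xi)$ and the sum in \eqref{eq:Mt} are independent
of $t$. Thus $N_0=N_t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:fermi}]
Since $|\widehat T|=4\pi^2/|T|$, the first formula is
Proposition~\ref{prop:mean}. By Proposition~\ref{prop:unfold} and
\eqref{eq:speed},
\begin{equation}\label{eq:length}
 \Var N\le\operatorname{Length}(c)\le\frac{2\pi}{|T|}\int_T\sqrt V .
\end{equation}
Cauchy--Schwarz gives $(\Var N)^2\le4\pi\int N$, strictly unless $V$ is
constant. For constant $V$, the function $N$ is the periodized indicator of a
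disc of radius $\sqrt V$. Distinct translates of its boundary share no arc, so
equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Propositions~\ref{prop:mean} and~\ref{prop:unfold} give the exact formula
\[
 E(\Phi)=2\pi N_0+2\pi\,\frac{\mathcal A(c)}{|\widehat T|},\qquad
 2\pi N_0\in4\pi\Z .
\]
The planar isoperimetric inequality
$4\pi|\mathcal A(c)|\le\operatorname{Length}(c)^2$ and \eqref{eq:length} now
yield \eqref{eq:L1}.

Let $\gamma_1,\gamma_2$ be the classes of the two generators, and use the
coordinates $X_i=\xi\cdot\gamma_i$. In them $\widehat T$ has area $4\pi^2$. By
\eqref{eq:flux}, the variation of $X_i$ along $c$ is at most $2\pi\ell_i$. Since
$c$ is closed, $X_1$ stays within $\pi\ell_1/2$ of a constant. Therefore
\[
 \frac{|\mathcal A(c)|}{|\widehat T|}
 =\frac1{4\pi^2}\Bigl|\oint_cX_1\,dX_2\Bigr|
 \le\frac1{4\pi^2}\cdot\frac{\pi\ell_1}2\cdot2\pi\ell_2
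 =\frac{\ell_1\ell_2}4 .
\]
This proves \eqref{eq:systolic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
The harmonic map of an extremal metric has $h_\Phi=\frac12\lambda_kg$ and
$E(\Phi)=\frac12\bar\lambda_k$. Lift the disc obtained by cutting along the
graph to the universal cover of $\Sigma$. Its boundary has $h_\Phi$-length
$2\ell\sqrt{\lambda_k/2}$. Proposition~\ref{prop:chain} gives
\[
 2\lambda_k\ell^2\ge\mathcal I(\bar\lambda_k/2)=\tfrac14\,t(8\pi-t).
\]
The bounds on the torus are Theorem~\ref{thm:torus} with
$|d\Phi|=\sqrt{\lambda_k}\,\rho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} J.~L.~M. Barbosa, \emph{On minimal immersions of $S^2$ into
$S^{2m}$}, Trans. Amer. Math. Soc. 210 (1975).
\bibitem{Baur} M. Baur, \emph{Exact Weyl formula for rectifiable Jordan
domains}, arXiv:2612.01944.
\bibitem{Bol} G. Bol, \emph{Isoperimetrische Ungleichungen f\"ur Bereiche auf
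Fl\"achen}, Jber. Deutsch. Math.-Verein. 51 (1941).
\bibitem{Cal} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean
spheres}, J. Differential Geom. 1 (1967).
\bibitem{CHX} Q. Chen, S. Huang and X. Xu, \emph{Index, nullity and period forms
for harmonic maps of finite uniton number into compact symmetric spaces},
arXiv:2612.43556.
\bibitem{EI} A. El Soufi and S. Ilias, \emph{Laplacian eigenvalue functionals
and metric deformations on compact manifolds}, J. Geom. Phys. 58 (2008).
\bibitem{GGK} I. Gohberg, S. Goldberg and M.~A. Kaashoek, \emph{Classes of
Linear Operators, Vol.~I}, Birkh\"auser, 1990.
\bibitem{Hit} N.~J. Hitchin, \emph{Harmonic maps from a $2$-torus to the
$3$-sphere}, J. Differential Geom. 31 (1990).
\bibitem{Kang} F. Kang, \emph{An upper bound for the second conformal eigenvalue
on $2$-tori}, arXiv:2612.02700.
\bibitem{KLO} C.-Y. Kao, R. Lai and B. Osting, \emph{Maximization of
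Laplace--Beltrami eigenvalues on closed Riemannian surfaces}, ESAIM Control
Optim. Calc. Var. 23 (2017).
\bibitem{Kar} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric
eigenvalue inequalities}, Invent. Math. 223 (2021).
\bibitem{KNPP} M. Karpukhin, N. Nadirashvili, A.~V. Penskoi and I. Polterovich,
\emph{An isoperimetric inequality for Laplace eigenvalues on the sphere},
J. Differential Geom. 118 (2021).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.
\bibitem{KN} I. Krichever and N. Nekrasov, \emph{Novikov--Veselov symmetries of
the two-dimensional $O(N)$ sigma model}, arXiv:2106.14201.
\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton
University Press, 1989.
\bibitem{Mon} R. Montgomery, \emph{Isoholonomic problems and some applications},
Comm. Math. Phys. 128 (1990).
\bibitem{Nad} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal
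immersions of surfaces}, Geom. Funct. Anal. 6 (1996).
\bibitem{Par} T.~H. Parker, \emph{Bubble tree convergence for harmonic maps},
J. Differential Geom. 44 (1996).
\bibitem{Pig} A. Pigazzini, \emph{The Kao--Lai--Osting conjecture for the second
Laplace eigenvalue on Riemannian two-tori}, arXiv:2611.31024.
\bibitem{Seg} G. Segal, \emph{Loop groups and harmonic maps}, in Advances in
Homotopy Theory, London Math. Soc. Lecture Note Ser. 139, 1989.
\bibitem{Tho} L.~E. Thomas, \emph{Time dependent approach to scattering from
impurities in a crystal}, Comm. Math. Phys. 33 (1973). For dimension two see
M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV},
\S XIII.16.
\bibitem{Uhl} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. 30 (1989).
\end{thebibliography}
\end{document}
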